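\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem*{theoremc*}{Theorem C}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Universal expansions and gaps in spectra]{Universal expansions and gaps in the spectrum of a real number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a number $1<q<2$ consists of the finite sums of distinct non-negative powers of $q$. Erd\H{o}s, Jo\'o and Komornik asked for which $q$ its gaps tend to zero. When they do, every point of $(0,1/(q-1))$ has a universal expansion in base $q$, that is, one containing every finite binary word. Both properties fail above the golden ratio, and the known positive results stop at $\sqrt2$.

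We prove that every point has a universal expansion as soon as every point is covered by exponentially many distinct cylinders. For transcendental $q$ this solves the problem of universal expansions: they exist for all points if and only if $q$ is less than the golden ratio.

We then show that the gaps tend to zero for all transcendental and all rational $q<1.5213\ldots$, in particular for $q=3/2$. We also treat the remaining cases below $\sqrt2$, so that for $q\le\sqrt2$ the gaps tend to zero if and only if $q$ is not a Pisot number.
\end{abstract}

\maketitle

\section{Introduction}

Given $1<q<2$, list the elements of the \emph{spectrum}
\[
X(q)=\Big\{\sum_{i=0}^{n}\varepsilon_iq^i : n\geq 0,\ \varepsilon_i\in\{0,1\}\Big\}
\]
as $0=x_0<x_1<\cdots$ and put $L(q)=\limsup_n(x_{n+1}-x_n)$. In 1990 Erd\H{o}s, Jo\'o and Komornik \cite{EJK90} asked for a characterization of the numbers $q$ with $L(q)=0$. Two obstructions are known: $L(q)>0$ if $q$ is a Pisot number, and also if $q$ is at least the golden ratio $\varphi=(1+\sqrt5)/2$.

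In the other direction, $L(q)=0$ for transcendental $q<\sqrt2$ and for $q=\sqrt2$, see \cite{EJK98}. Algebraic numbers were studied by Erd\H{o}s and Komornik \cite{EK}, by Sidorov and Solomyak \cite{SS}, and by Akiyama and Komornik \cite{AK}, who handled all non-Pisot $q\leq 2^{1/3}$. The strongest result is due to Feng \cite{Feng}:
\begin{equation}\label{feng}
L(q)=0\quad\text{if } 1<q<\sqrt2 \text{ and } q^2 \text{ is not a Pisot number.}
\end{equation}
The bound $\sqrt2$ comes from writing $X(q)=X(q^2)+qX(q^2)$, which is useful only when $q^2\leq2$. We are not aware of any $q>\sqrt2$ for which $L(q)=0$ has been proved.

A closely related problem concerns the \emph{expansions} $x=\sum_{i\geq1}\varepsilon_iq^{-i}$, $\varepsilon_i\in\{0,1\}$, of points $x\in(0,1/(q-1))$. An expansion is \emph{universal} if it contains every finite binary word. Sidorov \cite{Sid} proved that in each base almost every point has one. Erd\H{o}s and Komornik \cite{EK} proved that \emph{every} point has one when $L(q)=0$. To our knowledge this has been the only source of such bases, so here too the known results end at $\sqrt2$.

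Our first objective is to find the true threshold for universal expansions in transcendental bases. By the \emph{height} of an integer polynomial we mean the largest modulus of a coefficient. From Theorem \ref{steer} (see Corollary \ref{univ}) we obtain

\begin{theorema*}
If $1<q<\varphi$ and $q$ is not a root of a polynomial of height one, then every $x\in(0,1/(q-1))$ has a universal expansion. For transcendental $q\in(1,2)$, this conclusion holds if and only if $q<\varphi$.
\end{theorema*}

It follows that for these $q$ the values of the polynomials with coefficients $\pm1$ are dense in $\mathbb{R}$; see Corollary \ref{pm}. Above $\sqrt2$, Peres and Solomyak \cite{PS} had proved this for almost every $q$.

Our second objective is to take the gap problem past $\sqrt2$. Let $q_*=1.5213\ldots$ be the real root of $q^3=q+2$. The next two results are consequences of Theorem \ref{dense} (see Corollaries \ref{gaps} and \ref{sqrt2}).

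\begin{theoremb*}
If $1<q<q_*$ and $q$ is not a root of a non-zero integer polynomial of height at most two, then $L(q)=0$. This applies to all transcendental and all rational numbers in $(1,q_*)$.
\end{theoremb*}

\begin{theoremc*}
If $1<q\leq\sqrt2$, then $L(q)=0$ if and only if $q$ is not a Pisot number.
\end{theoremc*}

The new cases in Theorem C are the square roots of Pisot numbers left out of \eqref{feng}, such as $\sqrt\varphi$. We do not solve the gap problem in full. It remains open for non-Pisot $q\in[q_*,\varphi)$, and for the non-Pisot algebraic numbers in $(\sqrt2,q_*)$ excluded from Theorem B.

Related quantities appear in the work of Hare, Hare and Troscheit \cite{HHT} on quasi-doubling. They control an overlapping self-similar measure by comparing the total weight of the cylinders over a net interval with the weight of the edge paths, and they disregard subexponential factors. They also show that if the relative gaps between cylinders shrink subexponentially, then only subexponentially many distinct cylinders lie over any point. We work in the opposite regime. Below the golden ratio, the weight of an interior net interval exceeds that of an edge path by an exponential factor. Without exact overlaps, exponentially many distinct cylinders therefore lie over every interior point. The main step, Proposition \ref{stack}, shows that such growth forces long runs of very short net intervals near every point.

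Several other ingredients have precedents. Exponential growth of the number of expansions is due to Feng and Sidorov \cite{FS}. Adding small displacements to produce a near arithmetic progression is the method of Fraser, Henderson, Olson and Robinson \cite{FHOR}, who are free to choose where in the attractor this happens. Making many disjoint blocks of digits act at one scale is the strategy of Varj\'u \cite{Varju}. Sparse signed expansions were studied in Pisot bases by Frougny and Steiner \cite{FrSt}. Like the recent proofs of the exact overlaps conjecture \cite{OAI,KK}, Theorem A needs no quantitative separation. Those results describe almost every point, and we do not use them. The only outside result used in our proofs is \eqref{feng}, in Corollary \ref{sqrt2}.

Section \ref{basic} introduces remainders and net intervals and establishes the exponential growth. In Section \ref{sect:univ} we stack small displacements at a common scale and deduce Theorem A. Section \ref{sect:gaps} shows that sparse words allow this scale to be prescribed, which gives Theorems B and C. It ends with an example showing that an arithmetic hypothesis is needed.

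\section{Basic properties of remainders and net intervals}\label{basic}

\subsection{The iterated function system}

Throughout, $1<q<2$, $\lambda=1/q$ and $c=1/(q-1)$, so that $qc=c+1$. A \emph{word} is a finite string of letters from $\{-1,0,1\}$. It is \emph{binary} if its letters lie in $\{0,1\}$. For a word $w=w_1\cdots w_n$ of length $|w|=n$ we define its \emph{value} $[w]$ and two affine maps by
\[
[w]=\sum_{i=1}^nw_iq^{n-i},\qquad T_wx=q^nx-[w],\qquad S_w=T_w^{-1}.
\]
Then $[uv]=q^{|v|}[u]+[v]$ and $T_{uv}=T_v\circ T_u$.

The iterated function system $\{S_0,S_1\}$ has attractor $[0,c]$. The \emph{cylinders} of level $n$ are the intervals $S_w[0,c]$ with $w\in\{0,1\}^n$. Their left endpoints lie in $\lambda^nX(q)$. As in \cite{HHT}, the \emph{net intervals} of level $n$ are the intervals between consecutive endpoints of these cylinders. The weight of a net interval $\Delta$ is
\[
P_n(\Delta)=2^{-n}\#\{w\in\{0,1\}^n:S_w[0,c]\supseteq\Delta\}.
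\]
The \emph{edge paths} are the words $0^n$ and $1^n$, each of weight $2^{-n}$. The positions of the cylinders, as seen from $x$, are recorded by the set of \emph{remainders}
\[
R_n(x)=\{T_wx:w\in\{0,1\}^n\}.
\]
Finally, put $a=(c-1)/2>0$ and
\[
K=[a,a+1]=[a,c-a].
\]

\begin{lemma}\label{core}
\begin{enumerate}
\item[(a)] If $x\in K$, then $T_0x\in K$ or $T_1x\in K$.
\item[(b)] For each compact $F\subset(0,c)$ there is $N$ such that $R_n(x)\cap K\neq\varnothing$ for all $x\in F$ and $n\geq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(q-1)a=(2-q)/2$, we have $qK\subseteq[a,a+2]=K\cup(K+1)$. This gives (a).

If $0<x<a$, the first of the numbers $T_{0^j}x=q^jx$ that is at least $a$ is less than $qa\leq a+1$. The case $x>c-a$ is symmetric, because $c-T_1x=q(c-x)$. The edge paths needed have bounded length for $x\in F$, so (b) follows from (a).
\end{proof}

We will use the following standard fact about a Pisot number $\beta$:
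\begin{equation}\label{pisot}
\text{polynomials of height one take finitely many values at $\beta$ in any bounded set.}
\end{equation}
Indeed, these values are algebraic integers of $\mathbb{Q}(\beta)$ whose other conjugates are bounded.

\subsection{Exponential multiplicity}

Below the golden ratio, edge paths can avoid a branching only for a bounded time; compare \cite{FS}.

\begin{lemma}\label{branch}
If $q<\varphi$, there is $N_0$ such that for all $x\in K$ and all $n$, at least $2^{\lfloor n/N_0\rfloor}$ binary words $w$ of length $n$ satisfy $T_wx\in K$. In particular, $P_n(\Delta)\geq2^{\lfloor n/N_0\rfloor}2^{-n}$ for each net interval $\Delta$ of level $n$ that meets $K$.
\end{lemma}

\begin{proof}
The inequality $q<\varphi$ is equivalent to $1<c-\lambda$. We may therefore choose $b>\lambda$ with $qb<c-b$. As in Lemma \ref{core}, an edge path of bounded length takes any $x\in K$ to a point $y\in[b,c-b]$. Both $T_0y$ and $T_1y$ lie in $[qb-1,c+1-qb]$, a compact subset of $(0,c)$. By Lemma \ref{core}(b) there is thus an $N_0$ such that each $x\in K$ is sent into $K$ by two different words of length $N_0$. Iterate this and use Lemma \ref{core}(a).

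For the last claim, note that a cylinder containing $x$ in its interior contains every net interval of the same level through $x$.
\end{proof}

The asymptotic weak separation condition (see \cite{HHT}) requires the number of distinct cylinders over a point to grow subexponentially. We will assume that this fails at every point of $K$.

\begin{definition}
The base $q$ has \textbf{exponential multiplicity} if there are $h>0$ and $n_0$ such that $\#(R_n(x)\cap K)\geq2^{hn}$ for all $x\in K$ and $n\geq n_0$.
\end{definition}

\begin{proposition}\label{mult}
The base $q$ has exponential multiplicity in each of the following cases:
\begin{enumerate}
\item[(i)] $q<\varphi$ and $q$ is not a root of a polynomial of height one;
\item[(ii)] $q<\sqrt2$ and $q\notin\mathbb{Q}(q^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Distinct binary words of the same length have distinct values, so Lemma \ref{branch} applies.

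(ii) Let $\beta=q^2<2$, and attach $\beta$ to the symbols for the corresponding objects in base $\beta$. Note that $c=(q+1)c_\beta$. For binary words $u,v$ of length $n$, let $w=u_1v_1\cdots u_nv_n$. Then
\[
[w]=q[u]_\beta+[v]_\beta\qquad\text{and}\qquad T_w(qy+z)=qT_u^\beta y+T_v^\beta z.
\]
Write $x\in K$ as $qy+z$ with $y=x/(q+1)-t$ and $z=x/(q+1)+qt$. There is $t_0>0$ such that $y$ and $z$ stay in a fixed compact subset of $(0,c_\beta)$ for all $x\in K$ and $|t|\leq t_0$. For large $n$, Lemma \ref{core}(b) in base $\beta$ provides $u,v$ with $T^\beta_uy,\,T^\beta_vz\in K_\beta$. Hence $T_wx$ lies in $F=(q+1)K_\beta$, a compact subset of $(0,c)$.

As $[v]_\beta$ is within $c_\beta$ of $\beta^nz$, it takes at least $c_1\beta^n$ values as $t$ varies, where $c_1>0$ is independent of $x$ and $n$. Since $q\notin\mathbb{Q}(\beta)$, the same is true of $[w]$. Thus $\#(R_{2n}(x)\cap F)\geq c_1\beta^n$.

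Take $N$ from Lemma \ref{core}(b) for $F$ and let $j\in\{N,N+1\}$. Some binary word of length $j$ sends a proportion at least $2^{-j}$ of these points into $K$. Therefore $\#(R_{2n+j}(x)\cap K)\geq2^{-j}c_1\beta^n$.
\end{proof}

An \emph{$\varepsilon$-chain} is a finite increasing sequence whose consecutive terms differ by at most $\varepsilon$. Its \emph{length} is the distance between its first and last terms.

\begin{lemma}\label{chain}
\begin{enumerate}
\item[(a)] Suppose $0<\eta\leq|\eta_i|\leq\eta'$ for $i=1,\dots,s$. Then the subset sums of the $\eta_i$ lie in $[-s\eta',s\eta']$ and contain an $\eta'$-chain of length at least $s\eta$.
\item[(b)] For each $\ell>0$ there is $b$ with the following property. If $R_n(x)\cap[0,c]$ contains an $\varepsilon$-chain of length at least $\ell$, then $R_{n+b}(x)$ meets every open subinterval of $(0,c)$ longer than $q^b\varepsilon$.
\end{enumerate}
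\end{lemma}

\begin{proof}
(a) Begin with the sum of the negative terms. Remove them one at a time, then add the positive terms one at a time.

(b) Choose $b$ with $c\lambda^b\leq\ell/2$. A cylinder $S_v[0,c]$ of level $b$ through the midpoint of the chain lies between its ends. If $U\subseteq(0,c)$ is an open interval longer than $q^b\varepsilon$, then $S_v(U)$ contains a term $z$ of the chain, and $T_vz\in U$.
\end{proof}

\section{Bases in which every point has a universal expansion}\label{sect:univ}

\subsection{Branching families of words}

We work in a setting general enough to be used again in Section \ref{sect:gaps}.

\begin{definition}\label{def:branching}
Let $\cT$ be a non-empty set of words, each of which has a one-letter extension in $\cT$. We call $\cT$ \textbf{branching with memory} $g\geq0$ if there are $h,C>0$ and $n_0\geq g$ as follows. For each $w\in\cT$ and $n\geq n_0$ there is a set $\cU(w,n)$ of at least $2^{hn}$ words of length $n$ such that
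\begin{enumerate}
\item[(i)] $wu\in\cT$ for all $u\in\cU(w,n)$;
\item[(ii)] their values are distinct and lie in an interval of length $C$;
\item[(iii)] they all have the same last $g$ letters.
\end{enumerate}
\end{definition}

Fix the sets $\cU(w,n)$. If a word begins with $wu$, where $w\in\cT$ and $u\in\cU(w,n)$, we call this occurrence of $u$ a \emph{block}. Any other $u'\in\cU(w,n)$ is a \emph{substitute} for it. The \emph{age} of the substitute is the integer $\ell$ with
\[
q^{-\ell-1}<\big|[u']-[u]\big|\leq q^{-\ell},
\]
and its \emph{depth} is $|wu|+\ell$. Thus, in a word of length $t$, a substitution of depth $t+A$ changes the value by an amount whose modulus lies in $(q^{-A-1},q^{-A}]$. Changes made in disjoint blocks add up.

In this subsection, constants depend on $\cT$ only through $h$, $C$ and $n_0$.

\begin{lemma}\label{rich}
Let $\cT$ be branching and put $\gamma=h/4$. For each $A\geq1$ there are integers $n$ and $L$ such that, for every $w\in\cT$, some $u\in\cU(w,n)$ has substitutes of at least $\gamma n$ different ages in $[A,L]$.
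\end{lemma}

\begin{proof}
Let $V_0$ be the set of values of the words in $\cU(w,n)$. If $V_j$ has at least two points, divide its convex hull into four equal intervals. Let $V_{j+1}$ be the part of $V_j$ in one that contains the most points. The process ends with a single point, $V_k=\{[u]\}$. Since $4^k\geq\#V_0$, we have $k\geq hn/2$.

For $j<k$, one of the two extreme points of $V_j$ is at a distance $r_j\geq\frac12\diam V_j$ from $[u]$. These distances satisfy
\[
r_{j+1}\leq\diam V_{j+1}\leq\tfrac14\diam V_j\leq r_j/2.
\]
As $q<2$, the corresponding substitutes have $k$ different ages. Since $r_j\leq C$, the number of these ages below $A$ is bounded in terms of $A$, $C$ and $q$. Fix $n\geq n_0$ so large that this bound is at most $hn/4$. There are only finitely many words of length $n$, so all ages are at most some $L=L(n,q)$.
\end{proof}

We have no control over the size of $L$, nor over which ages occur. The next result shows that none is needed in order to make many depths coincide.

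\begin{proposition}\label{stack}
Let $\cT$ be branching. For all integers $s,A\geq1$ there is $N$ such that every $w_0\in\cT$ has an extension $w\in\cT$ with $|w|\leq|w_0|+N$ and the following property. The part of $w$ after $w_0$ contains $s$ disjoint blocks, each having a substitute of depth $|w|+A$.
\end{proposition}

\begin{proof}
Given a family of disjoint blocks, let $m(t)$ be the number of them that have a substitute of depth $t$. We prove the following statement by induction on $k\geq0$.

\smallskip
\emph{For all integers $A,M\geq1$ there is $N$ such that, for each $w_0\in\cT$, there are an extension $w\in\cT$, a family of disjoint blocks of $w$ after $w_0$, and a set $I$ of $M$ consecutive integers with}
\begin{equation}\label{claim}
|w|+A\leq\min I,\qquad\max I\leq|w_0|+N,\qquad\sum_{t\in I}m(t)\geq\frac{k\gamma M}{2}.
\end{equation}

For $k=0$, take $w=w_0$, the empty family, and $\min I=|w_0|+A$.

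Now let $k\geq1$. Take $n$ and $L$ from Lemma \ref{rich}, applied with $A+M$ in place of $A$. Let $M'\geq2(L+n)$ be a multiple of $M$ and put $A'=A+M+n$. The case $k-1$, with parameters $A'$ and $M'$, provides $w'$, a family of `old' blocks, and $I'$.

Extend $w'$ by consecutive `new' blocks of length $n$, each chosen according to Lemma \ref{rich}. They end at positions $|w'|+n$, $|w'|+2n,\dots$. For new blocks we count only substitutes with ages in $[A+M,L]$. A new block that ends at a position in the range
\[
[\min I'-A-M,\ \max I'-L]
\]
has substitutes of at least $\gamma n$ different depths in $I'$. This range contains at least $M'-L$ integers, none of them less than $|w'|+n$. Hence at least $(M'-L)/n-1$ new blocks end in it. The new blocks therefore contribute at least
\[
\gamma(M'-L-n)\geq\gamma M'/2
\]
to the sum of $m$ over $I'$. With the old blocks, the sum is at least $k\gamma M'/2$.

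Divide $I'$ into $M'/M$ sets of $M$ consecutive integers. On one of them, $I$, the sum is at least $k\gamma M/2$. Any new block counted there ends at a position no later than $\max I-A-M<\min I-A$. Let $w$ consist of $w'$ followed by those new blocks that end no later than $\min I-A$. Then \eqref{claim} holds, and the induction is complete.

To finish, take $M=1$ and $k\geq2s/\gamma$, so that $I=\{t\}$ with $m(t)\geq s$. Extend $w$ within $\cT$ to length $t-A$.
\end{proof}

\subsection{Universal expansions}

\begin{theorem}\label{steer}
Suppose $q$ has exponential multiplicity. For each non-empty open interval $U\subseteq(0,c)$ there is $N$ such that every $x\in K$ satisfies $T_wx\in U$ for some binary word $w$ with $|w|\leq N$.
\end{theorem}

\begin{proof}
Let $\cT_x$ be the set of binary words $w$, including the empty word, with $T_wx\in K$. By Lemma \ref{core}(a) and the hypothesis, $\cT_x$ is branching with memory $0$ and $C=1$. The constants do not depend on $x\in K$.

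Take $b$ from Lemma \ref{chain}(b) with $\ell=a/(4q)$. Choose $A$ so large that $q^{b-A}$ is less than the length of $U$ and $s=\lfloor aq^A/2\rfloor\geq aq^A/4$. Apply Proposition \ref{stack}, with $w_0$ empty, to obtain a word $w\in\cT_x$ whose length is bounded independently of $x$.

Now make any subset of the $s$ substitutions. By Lemma \ref{chain}(a), the set $R_{|w|}(x)$ contains a $q^{-A}$-chain of length at least $sq^{-A-1}\geq\ell$. This chain is within $a/2$ of $T_wx\in K$, so it lies in $[0,c]$. By Lemma \ref{chain}(b), $R_{|w|+b}(x)$ meets $U$.
\end{proof}

\begin{corollary}\label{univ}
If $q$ has exponential multiplicity, then every $x\in(0,c)$ has a universal expansion. If $q>\varphi$, then some $x\in(0,c)$ has none.
\end{corollary}

\begin{proof}
List the binary words as $v^{(1)},v^{(2)},\dots$. By Lemma \ref{core}, some word takes $x$ into $K$. Suppose the word built so far takes $x$ into $K$. By Theorem \ref{steer} we can continue it so as to reach $S_{v^{(j)}}((a,a+1))$. Appending $v^{(j)}$ returns us to $K$. Doing this for $j=1,2,\dots$ yields a sequence containing every word. Infinitely many of its prefixes $w$ satisfy $|x-S_w(0)|=\lambda^{|w|}T_wx\leq c\lambda^{|w|}$, so it is an expansion of $x$.

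If $q>\varphi$ and $x=1/(q^2-1)$, then $T_1x<0$, $T_{00}x>c$ and $T_{01}x=x$. Thus $0101\cdots$ is the only expansion of $x$.
\end{proof}

Together with Proposition \ref{mult}(i), this proves Theorem A.

\begin{corollary}\label{pm}
If $q$ has exponential multiplicity, then the sums $\sum_{i=0}^n\pm q^i$, $n\geq0$, are dense in $\mathbb{R}$.
\end{corollary}

\begin{proof}
For $w\in\{0,1\}^n$ we have $2T_w(c/2)-c=\sum_{i=1}^n(1-2w_i)q^{n-i}$. Since $c/2\in K$, Theorem \ref{steer} shows that the closure of the set of sums contains $[-c,c]$. This closure is invariant under $y\mapsto qy\pm1$. So if it contains $[-t,t]$ with $t\geq1$, it contains $[-qt-1,qt+1]$.
\end{proof}

\section{Gaps in the spectrum}\label{sect:gaps}

The level at which $U$ is reached in Theorem \ref{steer} depends on $x$. To bound every gap we must be able to prescribe that level. We will do this by finding words of very small value that can be realized from any point of one fixed interval.

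\subsection{Sparse words}

A word is \emph{$g$-sparse} if any two of its non-zero letters are at least $g$ positions apart. Words of the same length are added and subtracted letter by letter.

\begin{lemma}\label{fit}
Let $q<q_*$. There are $\tau>0$ and a non-empty open interval $V\subseteq(0,c)$ with the following property. For every $3$-sparse word $e$ and every $y\in V$, there is a binary word $v$ of the same length as $e$ such that $v+e$ is binary and $T_vy\in[\tau,c-\tau]$.
\end{lemma}

\begin{proof}
Put
\[
\mu=c-\frac{\lambda}{1-\lambda^3}=\frac{q+1}{q^3-1}.
\]
Then $\mu>1$ because $q<q_*$, and $2\mu-c=(1+q-q^2)/(q^3-1)>0$. Fix $\tau$ with $0<2\tau<\min(\mu-1,2\mu-c)$ and let $V=(c-\mu+\tau,\mu-\tau)$.

Set $e_i=0$ for $i>|e|$. For $n\geq0$ define
\[
\alpha_n=\sum_{\substack{j\geq1\\e_{n+j}=-1}}\lambda^j,\qquad
M_n=\sum_{\substack{j\geq1\\e_{n+j}=0}}\lambda^j,\qquad
I_n=[\alpha_n+\tau,\ \alpha_n+M_n-\tau].
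\]
Sparseness gives $M_n\geq\mu$, and so $\alpha_n\leq c-\mu$. Hence $I_n$ contains $V$ and has length at least $1$.

Suppose $y\in I_n$. There are three cases.
\begin{itemize}
\item If $e_{n+1}=1$, then $q\alpha_n=\alpha_{n+1}$ and $qM_n=M_{n+1}$, so $T_0y\in I_{n+1}$.
\item If $e_{n+1}=-1$, then $q\alpha_n=\alpha_{n+1}+1$ and $qM_n=M_{n+1}$, so $T_1y\in I_{n+1}$.
\item If $e_{n+1}=0$, then $q\alpha_n=\alpha_{n+1}$ and $qM_n=M_{n+1}+1$, so $qy\in I_{n+1}\cup(I_{n+1}+1)$.
\end{itemize}
In each case we can choose $v_{n+1}\in\{0,1\}$ with $v_{n+1}+e_{n+1}\in\{0,1\}$ and $T_{v_{n+1}}y\in I_{n+1}$. Since $I_{|e|}=[\tau,c-\tau]$, the lemma follows.
\end{proof}

\subsection{Sparse words of small value}

Until the end of Theorem \ref{dense} we assume one of the following:
\begin{enumerate}
\item[(I)] $q<q_*$ and $q$ is not a root of a non-zero integer polynomial of height at most two;
\item[(II)] $q<\sqrt2$, $q^2$ is a Pisot number and $q\notin\mathbb{Q}(q^2)$.
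\end{enumerate}
In both cases $q$ has exponential multiplicity, by Proposition \ref{mult}.

\begin{proposition}\label{small}
There is a word $f$ such that, for every $\delta>0$, some $3$-sparse word $e$ satisfies $0<|[fe]|<\delta$.
\end{proposition}

\begin{proof}
Let $g$ be the largest integer with $q^{g-2}(q^2-1)<2$. Then $g\geq3$, as $q<q_*$. Put $\rho=1/(q^g-1)$, so that $q^g\rho=1+\rho$. The inequality defining $g$ is equivalent to $q^2(1-\rho)<1+\rho$. It follows that $\rho>(q^2-1)/(q^2+1)>(q-1)/2$, and hence
\[
(1+\rho)(1+\lambda^g)=1+2\rho>q.
\]
We can therefore fix $0<r<\rho$ such that
\begin{equation}\label{r}
q^2(1-r)<1+r\qquad\text{and}\qquad(1+r)(1+\lambda^g)>q.
\end{equation}

\smallskip
\textbf{Step 1: The choice of $f$.}
We choose $f$ so that $|[f]|\leq r$ and no word beginning with $f$ has value $0$. Differences of points of $R_n(x)\cap K$ are values of words. By exponential multiplicity, words therefore take arbitrarily small non-zero values. In case (I), any $f$ with $0<|[f]|\leq r$ will do.

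In case (II), write $[w]=[w]_0+q[w]_1$, where the two terms collect the even and the odd powers of $q$. Since $q\notin\mathbb{Q}(q^2)$, the number $[w]$ determines $[w]_0$ and $[w]_1$. Put $[w]^*=[w]_0-q[w]_1$. By \eqref{pisot}, applied to $q^2$, only finitely many values $[w]$ satisfy both $|[w]|\leq r$ and $|[w]^*|\leq c$. So we can choose $f$ with $|[f]|\leq r$ and $|[f]^*|>c$. Appending a letter $\sigma$ replaces $[w]^*$ by $-q[w]^*+\sigma$, which preserves the inequality $|[w]^*|>c$. Hence no word beginning with $f$ has value $0$.

Assume, for a contradiction, that for some $\delta>0$ we have $|[fe]|\geq\delta$ for all $3$-sparse $e$, including the empty word.

\smallskip
\textbf{Step 2: A branching family.}
Suppose a word has value $d$, where $0<|d|\leq r$. Let $j=j(d)$ be the largest integer with $q^j|d|\leq1+r$. Then $j\geq g$, since $r<\rho$. By \eqref{r},
\[
1-r<q^{j-1}|d|<q^j|d|\leq1+r.
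\]
Let $\sigma\in\{\pm1\}$ have the sign opposite to that of $d$. Appending $0^{i-1}\sigma$, with $i=j$ or $i=j-1$, gives a word whose value again has modulus at most $r$. We call this a \emph{move} provided $i\geq g$. So there are two moves if $j(d)>g$, and one if $j(d)=g$.

Let $\cT$ consist of the words $fe$, where $e$ is a prefix of a sequence of moves starting from $f$. Each such $e$ is $g$-sparse, and all words in $\cT$ have values in $[-1-r,1+r]$. By our assumption, the lengths of the moves are bounded, say by $J$.

Suppose a move leads from the value $d$ to the value $d'$, and $j(d)=j(d')=g$. Then $q^g|d|>\lambda(1+r)$ and $|d'|>\lambda^{g+1}(1+r)$. If $q^g|d|<1$, then $|d'|=1-q^g|d|$, and so $\lambda(1+r)(1+\lambda^g)<1$. This contradicts \eqref{r}. Therefore
\[
|d'|=q^g|d|-1\leq|d|-\big(1-(q^g-1)r\big),
\]
and the quantity in brackets is positive. So only boundedly many consecutive moves can be forced. Hence there is $N_1$ such that each word of $\cT$ has at least $2^{\lfloor n/N_1\rfloor}$ extensions by $n$ letters in $\cT$.

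These extensions have distinct values. In case (I) this is immediate, since the difference of two of them is a polynomial in $q$ of height at most two.

In case (II), consider two of them, of total length $t$, that first differ at position $p$. One has a non-zero letter at $p$. The other has $0$ at $p$ and, unless $p=t$, a non-zero letter at $p+1$. Consider the letters at positions $p,p+2,p+4,\dots$. By sparseness, their contribution to the value has modulus at least $(1-\rho)q^{t-p}$ in the first word and at most $\lambda\rho q^{t-p}$ in the second. The maximality of $g$ gives
\[
q^g\geq\frac{2q}{q^2-1}>2+\lambda,
\]
where the last inequality holds because $2q^3-q^2-2q-1<0$ on $[1,\sqrt2]$. Thus $1-\rho>\lambda\rho$. So the two words differ in $[\,\cdot\,]_0$ or in $[\,\cdot\,]_1$, and hence in value.

A proportion at least $3^{-g}$ of the extensions share their last $g$ letters. Consequently $\cT$ is branching with memory $g$.

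\smallskip
\textbf{Step 3: Approaching zero.}
Let $Z$ be the set of numbers $z$ such that $q^{|e|}z+[e]=0$ for some concatenation $e=e_z$, possibly empty, of words $0^{i-1}\sigma$ with $i\geq g$ and $\sigma=\pm1$. The rule of Step 2, with $i=j$, also works with $\rho$ in place of $r$. Starting from any $d\in[-\rho,\rho]$, it either shows that $d\in Z$ or produces arbitrarily long such words $e$ with $|q^{|e|}d+[e]|\leq\rho$. Hence $Z$ is dense in $[-\rho,\rho]$.

Put $\kappa=\lambda^J(\rho-r)$. Choose a finite set $Z_0\subseteq Z$ that meets every subinterval of $[-\rho,\rho]$ of length $\kappa/(2q)$. Let $b$ be the largest length of $e_z$ for $z\in Z_0$. Take $A$ so large that $q^{b+J-A}<\delta$ and $s=\lfloor\kappa q^A\rfloor\geq\kappa q^A/2$.

Apply Proposition \ref{stack} with $w_0=f$. Append at most $J$ letters to the resulting word to complete its last move. Its value is then in $[-r,r]$. By Lemma \ref{chain}(a), the words obtained by making any subset of the $s$ substitutions have values in $[-\rho,\rho]$, and these values contain a $q^{J-A}$-chain of length at least $\kappa/(2q)$.

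Each of these words is $g$-sparse after $f$. Indeed, a substitution does not alter the last $g$ letters of a block. So any $g$ consecutive letters of the modified word already occur in the same position in a word of $\cT$.

Pick $z\in Z_0$ between the ends of the chain, and a term $z'$ of the chain with $0<|z'-z|\leq q^{J-A}$. Append $e_z$ to the word of value $z'$. The result has the form $fe$ with $e$ a $g$-sparse word, and
\[
0<|[fe]|=q^{|e_z|}|z'-z|\leq q^{b+J-A}<\delta.
\]
This is the required contradiction.
\end{proof}

\subsection{Gaps that tend to zero}

We can now create a displacement of prescribed size at a prescribed level.

\begin{lemma}\label{pairs}
There is a constant $B$ such that, for each $\eta>0$, there is $n$ with the following property. For every $x\in K$ there are $u,v\in\{0,1\}^n$ with
\[
T_vx\in K\qquad\text{and}\qquad\eta\leq|T_ux-T_vx|\leq B\eta.
\]
\end{lemma}

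\begin{proof}
Take $\tau$ and $V$ from Lemma \ref{fit} and $f$ from Proposition \ref{small}. Write $f=u'-v'$ with $u'$ and $v'$ binary. Let $N_1$ be the bound of Theorem \ref{steer} for $U=S_{v'}(V)$, and let $N_2$ be the bound of Lemma \ref{core}(b) for $[\tau,c-\tau]$. Neither depends on $\eta$.

Choose a $3$-sparse word $e$ with $0<|[fe]|\leq\eta q^{-N_2}$. Then choose $k\geq N_2$ with
\[
\eta\leq q^k|[fe]|<q\eta.
\]
Given $x\in K$, let $w$ be a binary word with $|w|\leq N_1$ and $T_wx\in U$. Then $y=T_{wv'}x\in V$. Let $v''$ be the word that Lemma \ref{fit} provides for $y$ and $e$. Let $w'$ be a binary word of length $k+N_1-|w|$ taking $T_{v''}y$ into $K$. Put
\[
v=w\,v'\,v''\,w'\qquad\text{and}\qquad u=w\,u'\,(v''+e)\,w'.
\]
Both words are binary, and their common length $N_1+|fe|+k$ does not depend on $x$. Moreover $T_vx\in K$ and $|T_ux-T_vx|=q^{k+N_1-|w|}|[fe]|$. So we may take $B=q^{N_1+1}$.
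\end{proof}

\begin{theorem}\label{dense}
Assume \textup{(I)} or \textup{(II)}. For each $\varepsilon>0$ there is $N$ such that, for all $x\in K$ and $n\geq N$, the set $R_n(x)$ meets every open subinterval of $(0,c)$ longer than $\varepsilon$.
\end{theorem}

\begin{proof}
Take $b$ from Lemma \ref{chain}(b) with $\ell=a/(4B)$. Choose $\eta>0$ so small that $q^bB\eta\leq\varepsilon$ and $s=\lfloor a/(2B\eta)\rfloor\geq a/(4B\eta)$. For $i=s,s-1,\dots,1$ in turn, let $n_i$ be the length that Lemma \ref{pairs} assigns to
\[
\eta_i=\eta\,q^{-(n_{i+1}+\dots+n_s)},
\]
where $\eta_s=\eta$. Put $n^*=n_1+\dots+n_s$.

Let $x\in K$ and $n\geq n^*$. By Lemma \ref{core}(a) we can stay in $K$ for the first $n-n^*$ letters. Then apply Lemma \ref{pairs} with $\eta_1,\dots,\eta_s$ in succession. At step $i$ it gives a pair $u_i,v_i$, and we continue with $v_i$. This produces a word $w$ of length $n$ with $T_wx\in K$.

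Replacing $v_i$ by $u_i$ changes $T_wx$ by an amount of modulus between $\eta$ and $B\eta$, and these changes add up. By Lemma \ref{chain}(a), $R_n(x)$ contains a $B\eta$-chain of length at least $\ell$ within $a/2$ of $K$. By Lemma \ref{chain}(b), the theorem holds with $N=n^*+b$.
\end{proof}

\begin{corollary}\label{gaps}
If \textup{(I)} or \textup{(II)} holds, then $L(q)=0$.
\end{corollary}

\begin{proof}
Since $qa\leq a+1$, every large $y$ can be written as $q^nx$ with $x\in K$, and $n\to\infty$ as $y\to\infty$. We have $y-R_n(x)\subseteq X(q)$. Fix $\varepsilon>0$. By Theorem \ref{dense}, for all large $y$ the spectrum meets every open subinterval of $(y-c,y)$ longer than $\varepsilon$.
\end{proof}

This proves Theorem B. For its last assertion, note that a rational number in $(1,2)$ has numerator at least $3$ in lowest terms. That numerator divides the lowest non-zero coefficient of any integer polynomial vanishing at the number.

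\begin{corollary}\label{sqrt2}
If $1<q\leq\sqrt2$, then $L(q)=0$ if and only if $q$ is not a Pisot number.
\end{corollary}

\begin{proof}
If $q$ is a Pisot number, the gaps are bounded below by \eqref{pisot}. If $q=\sqrt2$, then $X(q)$ consists of the numbers $i+j\sqrt2$ with integers $i,j\geq0$. Its gaps tend to zero because the multiples of $\sqrt2$ are dense modulo one.

Now suppose $q<\sqrt2$ is not a Pisot number. If $q^2$ is not a Pisot number either, apply \eqref{feng}. If $q^2$ is a Pisot number, then $q\notin\mathbb{Q}(q^2)$. Otherwise every other conjugate of the algebraic integer $q$ would be a square root of a number of modulus less than one, making $q$ a Pisot number. Thus (II) holds and Corollary \ref{gaps} applies.
\end{proof}

\subsection{A branching base without universal expansions}

Lemma \ref{branch} counts words, whereas our arguments need distinct cylinders. The last example shows that the difference matters.

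\begin{example}
Let $q=1.4655\ldots$ be the Pisot number with $q^3=q^2+1$. Then $\sqrt2<q<q_*$, so Lemmas \ref{branch} and \ref{fit} both apply. However, the remainders of $x=1$ are values of polynomials of height one. By \eqref{pisot}, only finitely many of them lie in $[0,c]$. The remainders along a universal expansion visit every cylinder and so are dense in $[0,c]$. Hence $1$ has no universal expansion, and \eqref{pisot} also gives $L(q)>0$. The arithmetic hypotheses of Theorems A and B therefore cannot be dropped.
\end{example}

\begin{remark}
The bound $q<q_*$ enters our proof twice: as the inequality $\mu>1$ in Lemma \ref{fit}, and as the inequality $g\geq3$ in Proposition \ref{small}. We have no reason to believe it is sharp. It would be interesting to decide whether $L(q)=0$ for every non-Pisot $q<\varphi$.
\end{remark}

\end{document}
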